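\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,longtable}
\usepackage[margin=1in]{geometry}
\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\newcommand\p{\mathfrak p}
\newcommand\q{\mathfrak q}
\newcommand\s{\mathfrak s}
\newcommand\kk{\mathfrak k}
\renewcommand\a{\mathfrak a}
\renewcommand\b{\mathfrak b}
\renewcommand\l{\mathfrak l}
\renewcommand\t{\mathfrak t}
\renewcommand\u{\mathfrak u}
\renewcommand\sl{\mathfrak{sl}}
\newcommand\so{\mathfrak{so}}
\renewcommand\sp{\mathfrak{sp}}
\newcommand\spin{\mathfrak{spin}}
\newcommand\C{\mathbb C}
\newcommand\m[1]{\mathbf{#1}}
\DeclareMathOperator\pr{pr}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\ind{ind}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\rank{rk}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[Thm]{Definition}
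\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Alg}[Thm]{Algorithm}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\title{Weyl groups of $G$-varieties from stabilizers of points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Key words and phrases}: reductive groups, little Weyl group,
moment map, homogeneous vector bundles}
\thanks{{\it 2020 Mathematics Subject Classification.} 14L30, 14M17, 14R20}

\begin{document}
\begin{abstract}
Losev found algorithms that compute the Cartan space and the Weyl group of
a homogeneous space, and of an affine homogeneous vector bundle, of a
connected reductive group. They rest on a long classification. We give one
algorithm for both classes. It consists of linear algebra in the Lie
algebra, and its short proof uses no classification. The formula behind it
also gives a short proof of Losev's table of the Weyl groups of affine
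homogeneous vector bundles of maximal rank, with a few corrections.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
We work over $\C$. Throughout, $G$ is a connected reductive group, $B=TU$
is a Borel subgroup with maximal torus $T$ and unipotent radical $U$, and
$W$ is the Weyl group of $G$.

\subsection{The Cartan space and the Weyl group}
Let $X$ be an irreducible $G$-variety. The weights of the $B$-semiinvariant
rational functions on $X$ span a subspace $\a_{G,X}\subset\t^*$, the
{\it Cartan space}. The $G$-invariant valuations of $\C(X)$ that are
trivial on $\C(X)^B$ form a convex cone in the real form of $\a_{G,X}^*$.
By the work of Brion \cite{Br} and Knop \cite{K1,K2}, this cone is a
chamber of a finite reflection group $W_{G,X}$, the {\it Weyl group} of
$X$. We say that $X$ has {\it maximal rank} if $\a_{G,X}=\t^*$. In that
case $W_{G,X}$ is a reflection subgroup of $W$.

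\subsection{Main results}
The main result of Losev's paper \cite{L1} is that $\a_{G,X}$ and $W_{G,X}$
can be computed by operations with Lie algebras and their modules, when
$X=G/H$ with $H$ arbitrary, or $X=G*_HV$ with $H$ reductive. We treat both
cases at once.

\begin{Thm}\label{Thm:alg}
Let $H\subset G$ be an algebraic subgroup, $V$ an $H$-module, and
$X=G*_HV$. Algorithm \ref{Alg} computes $\a_{G,X}$ and $W_{G,X}$ from
$(\g,\h,V)$. It only takes brackets, solves linear equations and
exponentiates nilpotent elements, over a field of rational functions.
\end{Thm}

The idea is the following. Let $X$ be quasiaffine and $x\in X$ general.
Take a general element $\xi\in\g_x^\perp\cap\b$, and move the pair
$(x,\xi)$ by $U$ until $\xi\in\t$. Then $W_{G,X}$ is induced by the
elements $w\in W$ with
\begin{equation}\label{eq:main}
\dim(\g_x\cap w\u)=\dim(\g_x\cap\u).
\end{equation}

The central explicit result of \cite{L1} is its Theorem 5.1.2. It lists
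the Weyl groups of the affine homogeneous vector bundles of maximal rank
for simple $G$. Our algorithm does not need this list, but we derive it too
from (\ref{eq:main}), in Theorem \ref{Thm:table}. The answer takes a
uniform shape: the Weyl group is determined by the simple reflections that
it contains.

\subsection{Known results and sources of ideas}
Knop described $W_{G,X}$ as the stabilizer of an irreducible component of a
cover of $T^*X$. As in \cite{L1}, this description is our starting point.
In principle it can be evaluated by elimination theory. The problem is to
replace elimination by operations in $\g$.

The solution in \cite{L1} uses the classification of the Cartan spaces of
affine homogeneous spaces, a case-by-case study of certain components of
fixed point sets, and the theory of Hamiltonian actions of \cite{L2,L3}.
It also uses tables of Schwarz and of Wasserman, and a separate analysis of
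nonreductive subalgebras in each type. We use none of these. For Theorem
\ref{Thm:alg} we need only Knop's foundations. For Theorem \ref{Thm:table}
we also need Luna's slices, Dynkin indices and a few classical stabilizers.

The closest relative of (\ref{eq:main}) is Knop's action of $W$ on
$B$-stable subvarieties \cite{K3}, see also \cite{KZ}. The stabilizer of
$X$ for this action induces $W_{G,X}$, and (\ref{eq:main}) can be viewed as
a pointwise form of that fact. For real spherical spaces, Kuit and Sayag
characterize the little Weyl group by the openness of the minimal parabolic
orbits through the Weyl translates of a suitable point
(\cite{KS1}, \cite[3.9]{KS2}). This is the analogue of (\ref{eq:main}) in
complexity zero. We prove (\ref{eq:main}) directly. Our formula for the
Cartan space is standard, compare \cite{K1,P}. For a class of spherical
subgroups there are fast algorithms based on degenerations \cite{Av}.

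Several ideas in Section \ref{S:affine} are borrowed. Lemma
\ref{Lem:simple} is the rank one analysis of \cite{K3}. Proposition
\ref{Prop:fixed} is an elementary substitute, for simple roots, for a
result of \cite{L2} on strata of $T^*X$. The passage from an $\sl_2$-fixed
point to an equation for indices, the reductions to slices and Levi
subgroups, and the final appeal to maximality all occur in \cite{L1}.

We do not reprove the other explicit lists of \cite{L1}, those for affine
homogeneous spaces of smaller rank and for special nonreductive
subalgebras. Algorithm \ref{Alg} applies to each of those spaces.

\subsection{The structure of the paper}
Section \ref{S:known} collects the results that we quote. Formula
(\ref{eq:main}) is proved in Section \ref{S:formula}, the table in Section
\ref{S:affine}, and Theorem \ref{Thm:alg} in Section \ref{S:alg}. Section
\ref{S:alg} does not depend on Section \ref{S:affine}.

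\section{Notation and conventions}
Lie algebras are denoted by German letters, and the adjoint action by
juxtaposition. We identify $\g^*$ with $\g$, and $\t^*$ with $\t$, by the
trace form of a faithful $G$-module. Thus $\u^\perp=\b$. A property holds
for {\it general} points if it holds on a dense open set.

A parabolic subgroup $P$ always contains $B$. Its unipotent radical is
$P_u$, and $L$ is its Levi subgroup containing $T$. Simple roots $\alpha_i$
are numbered as in Bourbaki. We also use the following notation.

\begin{longtable}{p{2.8cm}p{11.8cm}}
$\Pi$ & the set of simple roots.\\
$\pr$ & the projection $\b\to\t$ along $\u$.\\
$\g^\alpha$, $\g^{(\alpha)}$, $G^{(\alpha)}$ & the root space of $\alpha$,
the subalgebra generated by $\g^{\pm\alpha}$, and the corresponding
connected subgroup.\\
$P^\alpha$, $P^{\alpha\beta}$ & the parabolic subgroups whose Levi
subgroups have simple roots $\{\alpha\}$ and $\{\alpha,\beta\}$.\\
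$\g_x,\b_x,\p_x$ & the stabilizers of a point $x$.\\
$V(\pi_\alpha)$ & the fundamental module attached to $\alpha\in\Pi$.\\
$M\approx M'$ & the modules $M,M'$ are isomorphic up to trivial summands.\\
$\tau$ & the tautological module of a classical Lie algebra.\\
$\kappa(\kk)$ & the dual Coxeter number of a simple Lie algebra $\kk$.
\end{longtable}
\setcounter{table}{0}

The vector and spinor modules of $\so_k$ and the smallest module of $G_2$
are also denoted by their dimensions, in bold. The half-spinor modules are
$\m4,\m4'$ for $\so_6$ and $\m8',\m8''$ for $\so_8$. In a classical algebra
$\g$, a classical subalgebra acts on the tautological $\g$-module by $\tau$
plus a trivial module. The exceptions are $\sl_k,\sp_{2k}\subset\so_N$,
which act by $\tau+\tau^*$ plus a trivial module. The subalgebras
$G_2,\spin_7\subset\so_N$ are embedded by means of $\m7$ and $\m8$.

\section{Known results and constructions}\label{S:known}
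In this section $X$ is a smooth irreducible $G$-variety and $\a=\a_{G,X}$.

\subsection{The local structure theorem}
\begin{Prop}[{\cite[Theorem 2.3, Proposition 2.4]{K2}}]\label{Prop:lst}
Let $D$ be an effective $B$-stable divisor on $X$ with stabilizer $P$.
Then $X\setminus D\cong P*_LZ$ for a closed $L$-subvariety
$Z\subset X\setminus D$. Among these stabilizers there is a smallest one,
$P(X)$. For $P=P(X)$ the group $(L,L)$ acts trivially on $Z$.
\end{Prop}

Take $P=P(X)$, and let $\l_0$ be the kernel of the action of $\l$ on $Z$.
Then $\a=\l\cap\l_0^\perp$, and $\p_z=\l_0$ for general $z\in Z$. For any
$x$, the space $\pr(\g_x^\perp\cap\b)$ is the orthogonal complement of
$\pr(\b_x)$ in $\t$. Hence, for general $x\in X$,
\begin{equation}\label{eq:cartan}
\pr(\g_x^\perp\cap\b)=\a,\qquad \g_x^\perp\cap\b\subset\a+\p_u.
\end{equation}
We also see that $X$ has maximal rank iff $\b_x=0$ for general $x$.

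One calls $X$ {\it nondegenerate} if the Levi subgroup of $P(X)$ equals
$Z_G(\a)$. Varieties of maximal rank are clearly nondegenerate. So are
quasiaffine ones \cite[Lemma 3.1]{K2}.

\subsection{The Weyl group and the moment map}
Let $\mu:T^*X\to\g$ be the moment map. It sends $T_x^*X$ onto
$\g_x^\perp$. Let $d$ be the minimum of $\dim(\g_x\cap\u)$, and let
$X^\circ$ be the open set where it is attained. Put
$$C=\{\zeta\in T^*X^\circ:\mu(\zeta)\in\b\}.$$
This is the conormal bundle to the $U$-orbits in $X^\circ$. It is a vector
bundle, so it is irreducible. By (\ref{eq:cartan}),
$\mu(C)\subset\a+\p_u$ and $\pr\mu(C)=\a$.

\begin{Prop}\label{Prop:knop}\leavevmode
\begin{enumerate}
\item {\rm(\cite[Section 3, Theorem 7.4]{K2})} Let $X$ be nondegenerate.
Let $\widehat T$ be the closure of
$\{(g\zeta,\pr\mu(\zeta)):g\in G,\ \zeta\in C\}$ in $T^*X\times\a$, and let
$N_W(\a)$ act on the second factor. The stabilizer $\widetilde W_{G,X}$ of
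$\widehat T$ in $N_W(\a)$ induces the group $W_{G,X}$ on $\a$.
\item {\rm(\cite[Satz 6.5]{K1})} A dominant generically finite
$G$-morphism preserves the Cartan space and the Weyl group.
\item {\rm(\cite[Theorem 5.1]{K2})} Let $A$ be a torus and $X_0\to X$ a
$G$-equivariant principal $A$-bundle. Then $W_{G\times A,X_0}$ preserves
$\a_{G,X}\subset\a_{G\times A,X_0}$ and induces $W_{G,X}$ on it.
\end{enumerate}
\end{Prop}

\subsection{Indices and stabilizers}\label{SS:index}
The facts in this subsection are needed only in Section \ref{S:affine}.

The {\it index} of a module $M$ over a simple algebra $\kk$ is the integer
$\ind_\kk M=\frac12\tr_M((\theta^\vee)^2)$, where $\theta$ is a long root.
One has $\ind_\kk\kk=2\kappa(\kk)$. A simple subalgebra $\s\subset\kk$ has
a positive integer index $i(\s,\kk)$ such that
$\ind_\s M=i(\s,\kk)\ind_\kk M$. For semisimple $\kk$ one sums the right
side over the simple ideals. A subalgebra $\s\cong\sl_2$ has index $1$ iff
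it is conjugate to $\kk^{(\theta)}$. In that case $\s$ is the only
irreducible $\s$-summand of $\kk$ of dimension at least $3$. See \cite{D}.

By the table in \cite{AVE}, the nontrivial irreducible modules of index
less than $\kappa(\kk)$ are, up to duality, the following. The indices are
given in brackets.
\begin{equation}\label{eq:small}
\begin{array}{ll}
\sl_k:&\tau\ [1],\quad\Lambda^2\tau\ [k-2];\\
\sp_{2k}:&\tau\ [1],\quad\text{and }\m5\ [2]\text{ for }\sp_4=\so_5;\\
\so_k,\ k\geqslant7:&\tau\ [2],\quad\text{(half-)spinors for }
k=7,\dots,12\ \ [2,2,4,4,8,8];\\
G_2,F_4,E_6,E_7:&\text{the smallest module}\ \ [2,6,6,12].
\end{array}
\end{equation}
The tautological module has index $1$ or $2$, so this list gives the
simple subalgebras of index $1$ in the classical algebras. They are
$\sl_k,\sp_{2k}$ in $\sl_n$; $\sp_{2k}$ in $\sp_{2n}$; and $\sl_k$,
$\sp_{2k}$, $\so_k$ $(k\geqslant5)$, $\spin_7$, $G_2$ in $\so_N$,
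$N\geqslant7$.

From \cite{D} we also take the following facts. The proper semisimple
subalgebras of rank $2$ in $G_2$ are $\sl_3$, whose normalizer induces the
outer automorphism, and $\sl_2\oplus\sl_2$, with indices $1$ and $3$. The
algebra $E_6$ contains neither $\sl_7$ nor $\sp_{12}$. Up to conjugacy, the
simple subalgebras of $F_4$ with $\kappa\geqslant5$ are
$\so_7\subset\so_8\subset\so_9\subset F_4$, and the normalizer of $\so_8$
induces triality.

Finally, we need the stabilizers of general vectors in the following
modules \cite{E}.
\begin{equation}\label{eq:stab}
\begin{array}{c|c|c|c|c|c|c}
\so_k,\tau&G_2,\m7&\so_7,\m8&\so_8,\m8'&\so_9,\m{16}&\so_{11},\m{32}&
\so_{12},\m{32}\\\hline
\so_{k-1}&\sl_3&G_2&\spin_7&\spin_7&\sl_5&\sl_6
\end{array}
\end{equation}

\section{A formula for the Weyl group}\label{S:formula}
\subsection{Introduction}
Let $X$ be smooth, irreducible and nondegenerate. Put $P=P(X)$, so that
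$L=Z_G(\a)$. Put $\a^r=\{\lambda\in\a:Z_G(\lambda)=L\}$ and
$$S=\{\zeta\in C:\mu(\zeta)\in\a^r\}.$$
The action map $P_u\times\a^r\to\a^r+\p_u$ is an isomorphism. Therefore
\begin{equation}\label{eq:PS}
P_u\times S\longrightarrow C\quad\text{is an open embedding.}
\end{equation}
In particular, $S$ is irreducible and $\mu(S)=\a^r$. We write $x(\zeta)$
for the base point of a covector $\zeta$.

\begin{Thm}\label{Thm:formula}
For $w\in W$ the following conditions are equivalent.
\begin{enumerate}
\item $w\in\widetilde W_{G,X}$.
\item $\dim(\g_{x(\zeta)}\cap w\u)=d$ for some $\zeta\in S$.
\item $\dim(\g_{x(\zeta)}\cap w\u)=d$ for general $\zeta\in S$.
\end{enumerate}
\end{Thm}

For varieties of maximal rank the theorem reads as follows.

\begin{Cor}\label{Cor:max}
Let $X$ be smooth, irreducible and of maximal rank. Then $w\in W_{G,X}$ iff
there are $x\in X$ and a regular element $\lambda\in\t$ such that
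\begin{equation}\label{eq:cert}
\lambda\perp\g_x,\qquad \g_x\cap\u=\g_x\cap w\u=0.
\end{equation}
In this case one can take $(x,\lambda)=(x(\zeta),\mu(\zeta))$ for general
$\zeta\in S$.
\end{Cor}

The next corollary disposes of degenerate varieties. For a connected group
$H$, let $H_0$ be the subgroup generated by the commutant and the unipotent
radical. It has no nontrivial characters, and $H/H_0$ is a torus.

\begin{Cor}\label{Cor:torus}
Let $H\subset G$ be connected, $V$ an $H$-module, $X=G*_HV$ and
$X_0=G*_{H_0}V$. Then $X_0$ is quasiaffine. The group
$\widetilde W_{G,X_0}$ preserves $\a_{G,X}$ and induces $W_{G,X}$ on it.
\end{Cor}

\subsection{Proofs of Theorem \ref{Thm:formula} and Corollary
\ref{Cor:torus}}
\begin{proof}[Proof of Theorem \ref{Thm:formula}]
Let $n\in N_G(T)$ represent $w$. The set $S$ is irreducible and open in
$Y=\mu^{-1}(\a^r)$. So its closure $\overline S$ in $Y$ is an irreducible
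component of $Y$, and is therefore $L$-stable. The map
$$G*_LY=G*_P\mu^{-1}(\a^r+\p_u)\longrightarrow T^*X\times\a^r,\qquad
[g,\zeta]\mapsto(g\zeta,\pr\mu(\zeta)),$$
is injective by the definition of $\a^r$, and proper because $G/P$ is
complete. By (\ref{eq:PS}), it maps $G*_L\overline S$ onto the part of
$\widehat T$ over $\a^r$. If $w\a=\a$ and $\zeta\in Y$, then $w$ takes the
image of $[g,\zeta]$ to the image of $[gn^{-1},n\zeta]$. Thus condition (1)
means that $w\a=\a$ and $n\overline S=\overline S$.

The equality in (2) says that $n^{-1}x(\zeta)\in X^\circ$. This is an open
condition on $\zeta\in S$, so (2) and (3) are equivalent. If (1) holds,
then $S$ meets $nS$, and (2) follows.

Assume (3). For general $\zeta\in S$, the covector $n^{-1}\zeta$ lies over
$X^\circ$, and its moment $w^{-1}\mu(\zeta)$ lies in $\t\subset\b$. Hence
$n^{-1}\zeta\in C$, and so $w^{-1}\mu(\zeta)\in\t\cap(\a+\p_u)=\a$. It
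follows that $w\a=\a$, and then that $n^{-1}\zeta\in S$. Therefore
$n\overline S=\overline S$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:torus}]
By Chevalley's theorem $H_0$ is the stabilizer of a line in a $G$-module.
Having no characters, it is the stabilizer of a vector. So $G/H_0$ and
$X_0$ are quasiaffine.

The map $X_0\to X$ is a principal bundle for the torus $A=H/H_0$. The
groups $G$ and $G\times A$ have the same roots and the same subalgebras
$w\u$. So they define the same $d$ and the same subsets $C,S$ of $T^*X_0$.
By the theorem, $\widetilde W_{G,X_0}=\widetilde W_{G\times A,X_0}$. Now
apply assertion 3 of Proposition \ref{Prop:knop}.
\end{proof}

\section{Affine homogeneous vector bundles of maximal rank}\label{S:affine}
\subsection{Introduction}
A {\it triple} $(\g,\h,V)$ is given by a simple simply connected group $G$,
a connected reductive subgroup $H$, and an $H$-module $V$. Trivial summands
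of $V$ do not affect stabilizers, and we ignore them. Two triples are
{\it isomorphic} if they differ by an automorphism of $\g$. A triple is
{\it admissible} if $X=G*_HV$ has maximal rank. We then write $W(\g,\h,V)$
for $W_{G,X}$. Replacing $\h$ by an ideal makes stabilizers smaller, so it
preserves admissibility.

\begin{defi}
For $X$ of maximal rank put
$\Sigma(X)=\{\alpha\in\Pi:s_\alpha\notin W_{G,X}\}$. An {\it edge} is a
pair of adjacent simple roots. Let $\Sigma\subset\Pi$. An edge
$\{\alpha,\beta\}$ is a {\it $\Sigma$-edge} if $\alpha\in\Sigma$ and either
$\beta\in\Sigma$ or $\beta$ is shorter than $\alpha$. Put
$$W_\Sigma=\langle\, s_\alpha\ (\alpha\in\Pi\setminus\Sigma),\ \
s_{\alpha+\beta}\ (\{\alpha,\beta\}\text{ a $\Sigma$-edge})\,\rangle.$$
\end{defi}

Call an ideal $\h_1\subset\h$ {\it listed} if $(\g,\h_1,V)$ is isomorphic
to a triple of Table \ref{Tbl}.

\begin{Thm}\label{Thm:table}\leavevmode
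\begin{enumerate}
\item Every triple of Table \ref{Tbl} is admissible. Its Weyl group is
$W_\Sigma$, where $\Sigma$ is given in the last column.
\item Let $(\g,\h,V)$ be admissible. If $\h$ has no listed ideal, then
$W(\g,\h,V)=W$. Otherwise $\h$ has a largest listed ideal $\h_1$, and
$W(\g,\h,V)=W(\g,\h_1,V)$. Moreover, $\h_1$ is the smallest ideal for which
this equality holds.
\end{enumerate}
\end{Thm}

{\small
\begin{longtable}{|c|l|p{7.6cm}|p{2.9cm}|}
\caption{The triples and their sets $\Sigma$}\label{Tbl}\\\hline
N&$\g$&$(\h,V)$&$i$ with $\alpha_i\in\Sigma$\\\hline\endfirsthead
\hline N&$\g$&$(\h,V)$&$i$ with $\alpha_i\in\Sigma$\\\hline\endhead
1&$\sl_n$, $n\geqslant2$&$(\sl_{n-k},l\tau+m\tau^*)$, $l+m=n-2k-1$&
$k+m$, $k+m+1$ (if in $[1,n-1]$)\\\hline
2&$\sl_n$, $n\geqslant4$&$(\sl_n,\Lambda^2\tau+\tau)$;\newline
$n$ even: $(\sl_n,\Lambda^2\tau+\tau^*)$, $(\sp_n,\tau)$;\newline
$n$ odd: $(\sl_{n-1},\Lambda^2\tau)$, $(\sp_{n-1},0)$&$1,\dots,n-1$\\\hline
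3&$\sl_n$, $n\geqslant4$&$n$ odd: $(\sl_n,\Lambda^2\tau+\tau^*)$;\newline
$n$ even: $(\sl_{n-1},\Lambda^2\tau)$&$2,\dots,n-1$\\\hline
4&$\so_{2n+1}$, $n\geqslant3$&$(\sl_n,0)$;\newline
$n=3$: $(G_2,\m7)$, $(\so_6,\m4+\m4')$, $(\so_7,\m7+\m8)$,
$(\so_7,\m8+\m8)$;\newline
$n=4$: $(\spin_7,\m7)$, $(\so_8,\m8'+\m8')$;\newline
$n=5$: $(\so_{11},\m{32})$;\quad $n=6$: $(\so_{12},\m{32})$&
$1,\dots,n-1$\\\hline
5&$\so_7$&$(\so_6,\m4+\m4)$&$2$\\\hline
6&$\so_9$&$(G_2,0)$, $(\so_7,\m8)$, $(\spin_7,\m8)$, $(\so_8,\m8+\m8')$,
$(\so_8,\m8'+\m8'')$, $(\so_9,\m9+\m{16})$&$2,3$\\\hline
7&$\so_{11}$&$(\spin_7,0)$, $(\so_8,\m8')$, $(\so_9,\m{16})$,\newline
$(\so_{10},\m{10}+\m{16})$&$3,4$\\\hline
8&$\so_{13}$&$(\so_{10},\m{16})$&$4,5$\\\hline
9&$\sp_{2n}$, $n\geqslant2$&$(\sp_{2k},(2k-n)\tau)$,
$n/2\leqslant k\leqslant n$&$n$\\\hline
10&$\sp_{2n}$, $n\geqslant2$&$(\sp_{2a}\oplus\sp_{2b},\C^{2a})$,
$a=\lceil n/2\rceil$, $b=\lfloor n/2\rfloor$&$1,\dots,n$\\\hline
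11&$\so_{2n}$, $n\geqslant4$&$(\sl_n,\tau^*)$&$1,\dots,n-1$\\\hline
12&$F_4$&$(\so_7,0)$, $(\so_8,\m8)$, $(\so_9,\m9+\m9)$, $(\so_9,\m{16})$&
$1,2$ (long roots)\\\hline
13&$G_2$&$(\sl_3,\tau)$&$2$ (long root)\\\hline
\end{longtable}}

In row 11, $\h$ has simple roots $\alpha_1,\dots,\alpha_{n-1}$ and $\tau$
has weights $\varepsilon_1,\dots,\varepsilon_n$. Twisting a triple by an
automorphism of $\g$ changes $\Sigma$ and the Weyl group by the
corresponding symmetry of the Dynkin diagram. In the language of \cite{L1},
assertion 2 says that $(\g,\h_1,V/V^{\h_1})$ is the $W$-essential part of
$(\g,\h,V)$.

\begin{Rem}
This is Theorem 5.1.2 of \cite{L1} with three corrections. (We compare with
the arXiv text only.) First, the triples $(\so_{13},\so_{12},\m{32})$ and
$(F_4,\so_9,\m{16})$ are absent there. They have to be included, since by
(\ref{eq:stab}) they have the same general stabilizers as
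$(\so_{13},\sl_6,0)$ and $(F_4,\so_7,0)$. Second, the generators printed in
rows 20--24 there should be replaced by those of our rows 7 and 8. Third,
one must take the {\it largest} listed ideal, because the algebra of our
row 10 has an ideal from row 9.
\end{Rem}

Subsections \ref{SS:one} and \ref{SS:two} treat the reflections $s_\alpha$
and $s_{\alpha+\beta}$; there $G$ is any connected reductive group. In
Subsection \ref{SS:class} one equation for indices produces the table.
Subsection \ref{SS:comp} fills in its last column, and Subsection
\ref{SS:end} concludes the proof.

\subsection{Simple reflections}\label{SS:one}
Here $X$ is smooth, irreducible and of maximal rank. Fix $\alpha\in\Pi$ and
put $P=P^\alpha$, $\s=\g^{(\alpha)}$. For general $x$ we have $\b_x=0$,
and so $\dim\p_x\leqslant1$.

\begin{Lem}\label{Lem:simple}
One has $\alpha\in\Sigma(X)$ iff $\p_x$ contains a nonzero nilpotent
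element for general $x$. In this case $Bx$ is open in $Px$ for general $x$.
\end{Lem}
\begin{proof}
By (\ref{eq:PS}) it suffices to consider $x=x(\zeta)$ for general
$\zeta\in S$. By Corollary \ref{Cor:max}, $\alpha\in\Sigma(X)$ iff $\g_x$
meets $s_\alpha\u=\g^{-\alpha}+\p_u$ nontrivially. This proves one
implication.

Conversely, let $\eta\in\p_x$ be nonzero and nilpotent. Its image in $\l$
is a nilpotent element of $\s$ orthogonal to the regular element
$\mu(\zeta)\in\t$. So the image lies in $\g^\alpha$ or in $\g^{-\alpha}$.
As $\eta\notin\b$, we get $\eta\in s_\alpha\u$. Finally,
$\dim Px=\dim B=\dim Bx$.
\end{proof}

\begin{Lem}\label{Lem:cov}
Let $G$ be semisimple and simply connected. Suppose that two $G$-morphisms
$\varphi_1,\varphi_2:X\to V(\pi_\alpha)^*$ are linearly independent at some
point. Then $\alpha\notin\Sigma(X)$.
\end{Lem}
\begin{proof}
Let $v\in V(\pi_\alpha)$ be a highest vector. The function
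$f=\langle\varphi_1,v\rangle/\langle\varphi_2,v\rangle$ is invariant under
the stabilizer of the line $\C v$. If $\alpha\in\Sigma(X)$, then $f$ is
also $P$-invariant, by Lemma \ref{Lem:simple}. These two groups generate
$G$. So $\varphi_1-f\varphi_2$ annihilates $Gv$ and is zero, a
contradiction.
\end{proof}

\begin{Prop}\label{Prop:fixed}
Let $X$ be affine and $\alpha\in\Sigma(X)$. Then there is $z\in X$ such
that $\s\subset\p_z\subset\l$ and $T_zX\approx\p_u\oplus\C^2$ as
$\s$-modules.
\end{Prop}
\begin{proof}
Take a $B$-semiinvariant function $f\in\C(X)$ whose weight $\chi$ is
orthogonal to $\alpha$ and to no other simple root. Then $\chi$ is a
character of $P$. For general $x$ the group $P_x^\circ$ is unipotent, so
$Px$ carries a $P$-semiinvariant function of weight $m\chi$ for some $m>0$.
It is proportional to $f^m$, since $Bx$ is open in $Px$. Hence $f$ is
$P$-semiinvariant.

Let $D$ be the support of the divisor of $f$. By Rosenlicht's theorem on
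invertible functions \cite[Theorem 3.1]{PV}, $f$ is semiinvariant under the
stabilizer of $D$. By the choice of $\chi$, this stabilizer is $P$.
Proposition \ref{Prop:lst} gives $X\setminus D=P*_LZ$. The variety $Z$ is
smooth, irreducible and affine, because $X\setminus D$ is.

The stabilizer in $\s$ of a general point of $Z$ is spanned by a nonzero
nilpotent element. Take $z\in Z$ with closed $G^{(\alpha)}$-orbit and apply
Luna's slice theorem \cite{Lu}. The stabilizer of $z$ in $\s$ is reductive
and contains a nonzero nilpotent element, so it equals $\s$. Moreover, the
general stabilizer in the $\s$-module $M=T_zZ$ is conjugate to
$\g^\alpha$. Thus $M$ is nontrivial and is the closure of
$G^{(\alpha)}M^{\g^\alpha}$. The subspace $M^{\g^\alpha}$ is stable under a
Borel subgroup of $G^{(\alpha)}$, so it has codimension $1$. This means
that $M\approx\C^2$.
\end{proof}

\subsection{Marked edges and passage to Levi subgroups}\label{SS:two}
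\begin{Lem}\label{Lem:two}
Suppose that $\Pi=\{\alpha,\beta\}$ is an edge, with
$|\alpha|\geqslant|\beta|$. Let $K\subset G$ have one of the Lie algebras
$$\g^{(\alpha)}\ \ (A_2,B_2),\qquad
\g^{(\alpha)}+\g^{-\alpha-2\beta}\ \ (B_2),\qquad
\g^{(\alpha)}+\g^{-\alpha-3\beta}+\g^{-2\alpha-3\beta}\ \ (G_2).$$
Then $G/K$ has maximal rank and $s_{\alpha+\beta}\in W_{G,G/K}$.
\end{Lem}
\begin{proof}
Put $\sigma=\alpha+\beta$, and grade $\g$ by $\deg\alpha=-1$,
$\deg\beta=1$. Then $\g(0)=\t+\g^{(\sigma)}$, and $\g(\pm1)$ are
irreducible $\g^{(\sigma)}$-modules. Compare $\kk$ with $\b$ in each
degree.
\begin{itemize}
\item In degree $1$, $\kk$ gives the line $\g^{-\alpha}$ and $\b$ gives a
hyperplane.
\item In degree $-1$, $\kk$ gives a proper subspace and $\b$ gives the line
$\g^\alpha$.
\item In degrees $\pm2$, one of the two is zero.
\item In degree $0$, $\kk$ gives the line spanned by
$\alpha^\vee=h+c\sigma^\vee$, where $h\perp\sigma$, $h\neq0$, $c\neq0$.
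\end{itemize}
It follows that $g\kk\cap\b=0$ for general $g\in G^{(\sigma)}$. Since
$s_\sigma$ is represented in $G^{(\sigma)}$, also $g\kk\cap s_\sigma\b=0$
for general $g$.

The space $\t\cap(g\kk)^\perp$ is the hyperplane orthogonal to the
$\t$-component $h+c(g)\sigma^\vee$ of $g\alpha^\vee$. The function $c(g)$
is not constant, so for general $g$ this is not a root hyperplane. It then
contains a regular element, and Corollary \ref{Cor:max} applies.
\end{proof}

\begin{defi}
Let $\{\alpha,\beta\}$ be an edge of type $A_2$ or $B_2$ with
$|\alpha|\geqslant|\beta|$, and let $P=P^{\alpha\beta}$. The edge is
{\it marked} for $X$ if $\p_x$ contains a $P$-conjugate of $\g^{(\alpha)}$
for general $x\in X$.
\end{defi}

For example, the edge is marked for the admissible triples
$(\sl_3,\sl_2,0)$ and $(\sp_4,\sp_2,0)$. If $X_1\to X$ is a dominant
$G$-morphism, then an edge marked for $X_1$ is marked for $X$.

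\begin{Prop}\label{Prop:marked}
Let $X$ be smooth, irreducible and of maximal rank. Let $\{\alpha,\beta\}$
be a marked edge with $|\alpha|\geqslant|\beta|$. Then $\alpha\in\Sigma(X)$
and $s_{\alpha+\beta}\in W_{G,X}$.
\end{Prop}
\begin{proof}
Put $P=P^{\alpha\beta}$ and $w=s_{\alpha+\beta}$. The variety $P/P^\alpha$
is the projectivization of a module $\C^3$ over $\sl_3$, or of $\C^4$ over
$\sp_4$. Over $\g^{(\alpha)}$ this module is $\approx\C^2$. So each of its
vectors is killed by a nonzero nilpotent element of $\g^{(\alpha)}$. By
Lemma \ref{Lem:simple}, $\alpha\in\Sigma(X)$.

Let $x$ be general. As $\b_x=0$, the projection $\p\to\l$ maps $\p_x$
isomorphically onto an algebraic subalgebra $\kk$ with $\kk\cap\b=0$. So
$\dim\kk\leqslant3$ in type $A_2$, and $\dim\kk\leqslant4$ in type $B_2$.
Up to conjugacy, $\kk$ is therefore $\g^{(\alpha)}$, or, in type $B_2$, the
sum of $\g^{(\alpha)}$ and a toral or nilpotent line commuting with it. Let
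$K\subset L$ be the corresponding connected subgroup. Then $K_0$ is
conjugate to one of the groups of Lemma \ref{Lem:two}. By Corollary
\ref{Cor:torus}, $w\in W_{L,L/K}$.

Apply Corollary \ref{Cor:max} to $L/K$. After moving $x$ by an element of
$L$, we have $\kk\cap\u=\kk\cap w\u=0$ and $\kk\perp\lambda$, where
$\lambda\in\t$ is regular in $\g$. The linear form $(\lambda,\cdot)$ on
$\p$ vanishes on $\p_x$. So it extends to a form on $\g$ that vanishes on
$\g_x$. In other words, $\g_x^\perp$ meets $\lambda+\p_u=P_u\lambda$.
Choose $u\in P_u$ with $\lambda\perp\g_{ux}$. The spaces $\u$ and $w\u$ lie
between $\p_u$ and $\p$. Hence they are $P_u$-stable and meet $\g_x$
trivially. Thus $(ux,\lambda)$ satisfies (\ref{eq:cert}).
\end{proof}

\begin{Lem}\label{Lem:levi}
Let $X$ be smooth, irreducible and affine, and let $P$ be any parabolic
subgroup. Let $z\in X$ be such that $K=P_z^\circ$ is a reductive subgroup
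of $L$. Put $N=T_zX/\p z$ and $X'=L*_KN$. Then $X$ has maximal rank iff the
$L$-variety $X'$ does. In this case $\Sigma(X')$ is the set of simple roots
of $L$ lying in $\Sigma(X)$, and an edge of $L$ is marked for $X$ iff it is
marked for $X'$.
\end{Lem}
\begin{proof}
Choose a $K$-morphism $X\to T_zX$ that sends $z$ to $0$ and whose
differential at $z$ is the identity. Regard $N$ as a $K$-stable complement
to $\p z$, and let $Z$ be the component through $z$ of its preimage. The
$P$-morphisms
$$X\longleftarrow P*_KZ\longrightarrow P*_KN=P*_LX'$$
are \'etale at $[1,z]$. So they preserve the stabilizers in $\p$ of general
points. Hence, for a parabolic $Q\subset P$, the general stabilizers for
$\q$ on $X$ and for $\q\cap\l$ on $X'$ agree up to $Q$-conjugacy. Take
$Q=B$, $P^\alpha$, $P^{\alpha\beta}$ and use Lemma \ref{Lem:simple}.
\end{proof}

If $\kk$ is semisimple and $[\l,\l]$ is simple, we may replace $X'$ by the
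triple $([\l,\l],\kk,N)$, which has the same stabilizers. For $P=G$ we call
this triple a {\it slice}. If $P$ is the maximal parabolic subgroup that
omits $\alpha_i$, we say that the triple is obtained by {\it deleting
$\alpha_i$ at $z$}. For $X=G*_HV$ two cases occur often.
\begin{itemize}
\item If $z=[1,0]$ is the {\it base point} and $\h\subset[\l,\l]$, then
$\kk=\h$ and $N=V\oplus\g/\p$.
\item If the general stabilizer $\kk$ for $\h$ on $V\times G/P$ is
semisimple, we can take $z$ in a general $P$-orbit. Then $N$ is trivial.
\end{itemize}

\subsection{Classification of triples}\label{SS:class}
\begin{Prop}\label{Prop:class}
Let $(\g,\h,V)$ be admissible and $\alpha\in\Sigma(G*_HV)$. Then $\h$ has a
listed ideal $\h_1$ with $\alpha\in\Sigma(G*_{H_1}V)$. If $\alpha$ is
short, then $(\g,\h,V)$ is the triple of row 10.
\end{Prop}
In the simply laced types all roots are regarded as long.
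\begin{proof}
{\it Step 1: the ideal.} Take $\s,P,z$ as in Proposition \ref{Prop:fixed}.
After conjugating $H$ we have $z=[1,v]$ and $\s\subset\h_v$. So
$\g/\h\oplus V\approx\p_u\oplus\C^2$ over $\s$. Since
$\g\approx\s\oplus\p_u\oplus\p_u$, we obtain
\begin{equation}\label{eq:key}
\h\oplus\C^2\approx\s\oplus\p_u\oplus V,\qquad
\ind_\s(\g/\h\oplus V)=i(\s,\g)\kappa(\g)-1.
\end{equation}
Let $\h_1$ be the ideal of $\h$ generated by $\s$. Apply Lemma
\ref{Lem:levi} to the point $[1,v]$ of $G*_{H_1}V$. Its stabilizer in $\p$
lies between $\s$ and $\l$. We have $N\approx\C^2$ over $\s$, because $\s$
acts trivially on $\h/\h_1$. By Lemma \ref{Lem:simple},
$\alpha\in\Sigma(G*_{H_1}V)$. It remains to identify $(\g,\h_1,V)$.

Let $r$ be the number of irreducible $\s$-summands of $\p_u$ of dimension
at least $3$. For long $\alpha$ it is $0$. For short $\alpha$ in types
$B_n,C_n,F_4,G_2$ it is $n-1,1,3,1$, respectively. By (\ref{eq:key}), $\h$
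has at least $r+1$ such summands.

\smallskip
{\it Step 2: $\h_1$ is not simple.} The index $i(\s,\g)\leqslant3$ is a sum
of contributions of the simple ideals of $\h_1$. In $G_2$ this sum would be
at least $4$. So $i(\s,\g)=2$ and $\alpha$ is short. There are two ideals,
each has index $1$ in $\g$, and $\s$ projects with index $1$ to each. Thus
$\h$ has exactly two summands of dimension at least $3$. So $r=1$,
$\g=\sp_{2n}$ and $\h_1=\sp_{2a}\oplus\sp_{2b}$.

Now (\ref{eq:key}) gives $\ind_\s V=2(a+b-n)+1$. Hence $a+b=n$, $\h=\h_1$
and, say, $V=\C^{2a}$. The inequality $\dim G*_HV\geqslant\dim B$ reads
$a-b\geqslant(a-b)^2$. This is row 10.

\smallskip
{\it Step 3: $\h_1$ is simple.} The integer $i(\s,\h_1)$ divides both
$i(\s,\g)$ and $\ind_\s(\g/\h\oplus V)$. By (\ref{eq:key}) it equals $1$.
Therefore $r=0$ and $\alpha$ is long. Now (\ref{eq:key}) becomes
\begin{equation}\label{eq:index}
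i(\h_1,\g)=1,\qquad \ind_{\h_1}V=2\kappa(\h_1)-\kappa(\g)-1.
\end{equation}
Comparing the indices of the $\h_1$-modules $\h_1\subset\g$, we get
$\kappa(\h_1)\leqslant\kappa(\g)$. So $\ind_{\h_1}V<\kappa(\h_1)$, and $V$
is a sum of modules from (\ref{eq:small}). We now solve (\ref{eq:index}) up
to isomorphism, using Subsection \ref{SS:index}.

{\it The case $\g=\sl_n$.} For $\h_1=\sl_{n-k}$ we have $\ind V=n-2k-1$.
If $V$ involves only $\tau$ and $\tau^*$, we get row 1. Otherwise we may
assume $V\supset\Lambda^2\tau$. Then either $k=1$ and $V=\Lambda^2\tau$, or
$k=0$ and there is one further summand $\tau$ or $\tau^*$. For
$\h_1=\sp_{2k}$ we have $\ind V=2k+1-n\leqslant1$. These give rows 2 and 3.

{\it The case $\g=\so_{2n+1}$, $n\geqslant3$.} Here
$\ind V=2(\kappa(\h_1)-n)$. This excludes $\sp_{2k}$, and leaves only
$(\sl_n,0)$ among the $\sl_k$. For $G_2$ and $\spin_7$ the index is
$2(4-n)$ and $2(5-n)$, and all solutions are in rows 4, 6, 7.

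Let $\h_1=\so_k$, so that $\ind V=2(k-2-n)$. If $V$ has a spinor summand,
then $(k,n)$ is one of
$$(6,3),\ (7,3),\ (7,4),\ (8,4),\ (8,5),\ (9,4),\ (9,5),\ (10,5),\ (10,6),\
(11,5),\ (12,6).$$
For even $k$ the normalizer of $\h_1$ interchanges the half-spinor modules.
Up to this symmetry, all solutions are in rows 4--8.

If $V$ is a multiple of $\tau$, the triple is a slice of
$(\g,\g,(n-1)\tau)$. The latter is not admissible for any $n\geqslant2$.
Indeed, $n-1$ general vectors and the $B$-stable subspace of dimension
$n-1$ span a nondegenerate subspace of codimension $3$. So the general
stabilizer in $\p^{\alpha_n}$ contains $\so_3$, and therefore meets $\b$
nontrivially.

{\it The case $\g=\sp_{2n}$, $n\geqslant2$.} Here $\h_1=\sp_{2k}$ and
$\ind V=2k-n$. We get row 9 or $(\sp_4,\sp_4,\m5)$. The latter has just
been excluded.

{\it The case $\g=F_4$.} For $\h_1=\so_7,\so_8,\so_9,F_4$ the index of $V$
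is $0,2,4,8$. The last case is impossible, and the others give row 12.

{\it The remaining cases.} Now $\kappa(\g)$ is even, so $\ind V$ is odd.
Hence $\h_1$ has type $A$ or $C$, and
$\rank\h_1=\kappa(\h_1)-1\geqslant\kappa(\g)/2$. This excludes
$E_6,E_7,E_8$. For $G_2$ we get row 13. For $\so_{2n}$, $n\geqslant4$, we
get $\sl_n$, or $\so_6\subset\so_8$, which triality takes to $\sl_4$. Then
$\ind V=1$, and we get row 11.
\end{proof}

\subsection{Computation of the sets $\Sigma$}\label{SS:comp}
\begin{Prop}\label{Prop:comp}
Each triple of Table \ref{Tbl} is admissible, its set $\Sigma(X)$ is the
set $\Sigma$ of the table, and $s_{\alpha+\beta}\in W_{G,X}$ for every
$\Sigma$-edge $\{\alpha,\beta\}$. In rows 1--12 all $\Sigma$-edges are
marked.
\end{Prop}
\begin{proof}
We use Lemma \ref{Lem:levi} throughout. Every triple below reduces to one
already treated, or to $(\sl_2,\sl_2,\tau)$, $(\sl_3,\sl_2,0)$ or
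$(\sp_4,\sp_2,0)$. This proves admissibility. For $(\sl_2,\sl_2,\tau)$ we
have $\Sigma(X)=\Pi$ by Lemma \ref{Lem:simple}. Marked edges give elements
of $\Sigma(X)$ and the reflections $s_{\alpha+\beta}$, by Proposition
\ref{Prop:marked}.

Outside row 10, short roots are excluded from $\Sigma(X)$ by Proposition
\ref{Prop:class}. To exclude a long root we use Lemma \ref{Lem:cov}. Note
that a $G$-morphism from $X$ to a module is the same as an $H$-morphism
from $V$.

{\it Row 1.} The triple is a slice of $(\sl_n,\sl_n,a\tau+b\tau^*)$, where
$a=k+l$, $b=k+m$ and $a+b=n-1$. Deleting the last root at the basis vector
$e_n$ of one summand $\tau$ replaces $(a,b)$ by $(a-1,b)$. Deleting the
first root at the covector $e^1$ replaces $(a,b)$ by $(a,b-1)$. If $ab=0$,
we arrive at $\sl_2$ acting on $\C^2$, at the only root of $\Sigma$.
Otherwise we arrive at $(\sl_3,\sl_3,\tau+\tau^*)$ on the edge
$\{\alpha_b,\alpha_{b+1}\}$. Its general stabilizer is $\sl_2$, so the edge
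is marked. Exterior products of $i$ of the covectors exclude $\alpha_i$ for
$i<b$. Exterior products of $n-i$ of the vectors exclude it for $i>b+1$.

{\it Row 2.} Put $\mathcal A_n=(\sl_n,\sl_n,\Lambda^2\tau+\tau)$ for
$n\geqslant3$. All triples of the row have the slice $(\sl_n,\sp_n,\tau)$
for even $n$, and $(\sl_n,\sp_{n-1},0)$ for odd $n$. These slices are
stable, up to conjugacy, under the outer automorphism. So the set of marked
edges is symmetric. Deleting the last root at $(0,e_n)$ turns
$\mathcal A_n$ into $\mathcal A_{n-1}$, and the edge of $\mathcal A_3$ is
marked by row 1. By induction and symmetry, all edges are marked.

{\it Row 3.} Delete $\alpha_1$, at $(0,e^1)$ for odd $n$ and at the base
point for even $n$. In both cases we get $\mathcal A_{n-1}$. To exclude
$\alpha_1$ we need two morphisms to $\C^{n*}$. One is
$\omega\mapsto\omega^{\lfloor(n-1)/2\rfloor}$, where
$\omega\in\Lambda^2\tau$. The other is the projection to $\tau^*$ for odd
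$n$, and the $H$-fixed covector for even $n$.

{\it Row 4.} By (\ref{eq:stab}), all triples have general stabilizer
$\sl_n$. So consider $(\so_{2n+1},\sl_n,0)$. Deleting $\alpha_n$ at the
base point gives the dual of $\mathcal A_n$. Hence all simple edges are
marked. The stabilizer in $\sl_n$ of a general isotropic line is
$\sl_{n-1}$. So deleting the first root at a general point lowers $n$ by
one. We end with $(\so_5,\sl_2,0)=(\sp_4,\sp_2,0)$, and the double edge is
marked.

{\it Row 5.} The stabilizer in $\so_6$ of a general isotropic line in
$\C^7$ is $\so_5=\sp_4$. The general stabilizer of $\sp_4$ on $\m4+\m4$ is
$\sp_2$. So deleting $\alpha_1$ at a general point gives $(\sp_4,\sp_2,0)$.
The $H$-fixed vector in $\C^7$ and the exterior product
$\m4+\m4\to\m6\subset\C^7$ exclude $\alpha_1$.

{\it Rows 6, 7, 8.} By (\ref{eq:stab}), the triples in one row have the
same general stabilizer. So consider the first triple of each row. Here
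$\h\subset\so_{2n-1}\subset\so_{2n+1}=\g$, and two $H$-fixed vectors
exclude $\alpha_1$. Deleting $\alpha_1$ at the base point gives
$$(\so_7,G_2,\m7),\qquad(\so_9,\spin_7,\m8),\qquad
(\so_{11},\so_{10},\m{10}+\m{16}).$$
These belong to rows 4, 6 and 7, respectively.

{\it Row 9.} The triple is a slice of $(\sp_{2n},\sp_{2n},n\tau)$. Deleting
the first root at a lowest vector of one summand lowers $n$ by one. For
$n=2$ the general stabilizer is $\sp_2$. So the double edge is marked.

{\it Row 10.} We delete $\alpha_n$, so $G/P$ is the variety of Lagrangian
subspaces $F\subset\C^{2a}\oplus\C^{2b}$. If $a=b$, a general $F$ is the
graph of an isomorphism $\C^{2a}\to\C^{2b}$. Its stabilizer is a diagonal
$\sp_n$, and its $H$-orbit is open. At the corresponding point of the zero
section we get $(\sl_n,\sp_n,\tau)$.

If $a=b+1$, a general $F$ meets $\C^{2a}$ in a line $\ell$, and $F/\ell$ is
the graph of an isomorphism $\ell^\perp/\ell\to\C^{2b}$. The common
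stabilizer of $F$ and a general vector of $V$ is a diagonal $\sp_{2b}$. We
get $(\sl_n,\sp_{n-1},0)$.

In both cases the result belongs to row 1 or 2. The double edge is marked
because $X$ is dominated by a variety of row 9: take the ideal $\sp_{2b}$
if $a=b$, and $\sp_{2a}$ otherwise.

{\it Row 11.} Deleting $\alpha_n$ at the base point gives the dual of
$\mathcal A_n$. Over $H$, the sum of the two half-spinor modules is
$\Lambda^\bullet\tau$. The summands $\Lambda^0\tau$, $\Lambda^n\tau$ and
$\Lambda^{n-1}\tau\cong V$ give three independent morphisms. Two of them go
to the same half-spinor module. So one of $\alpha_{n-1},\alpha_n$ is not in
$\Sigma(X)$. It must be $\alpha_n$.

{\it Row 12.} All triples have general stabilizer $\so_7$. Deleting
$\alpha_4$ at the base point of $(F_4,\so_7,0)$ gives
$(\so_7,\so_7,\m7+\m8)$, which is in row 4.

{\it Row 13.} Let $\alpha$ be the long and $\beta$ the short simple root.
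The open orbit in $X$ is $G/K$, with $K$ as in the $G_2$ case of Lemma
\ref{Lem:two}. So $s_{\alpha+\beta}\in W_{G,X}$. We have
$\kk\cap\p^\alpha=\g^{(\alpha)}$, and $\g/(\kk+\p^\alpha)$ has the weights
$-\beta$, $-\alpha-\beta$, $-\alpha-2\beta$. So deleting $\beta$ at the
point $eK$ gives $(\sl_2,\sl_2,\tau)$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{Thm:table}}\label{SS:end}
\begin{Lem}\label{Lem:maxl}
Let $\Sigma$ be a set from Table \ref{Tbl}. A reflection subgroup of $W$
that properly contains $W_\Sigma$ contains $s_\alpha$ for some
$\alpha\in\Sigma$.
\end{Lem}
\begin{proof}
In rows 1--3 the group $W_\Sigma$ has the form $S_p\times S_{n-p}$. In rows
4--8 it has the form $W(B_p)\times W(B_{n-p})$. In rows 9, 12, 13 it has
type $D_n$, $C_4$, $A_2$, and its index in $W$ is $2$, $3$, $2$. In all
these cases $W_\Sigma$ and any further reflection generate $W$.

In rows 10 and 11, $W_\Sigma$ is the stabilizer of $(1,-1,1,\dots)$, and
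sign changes conjugate it to $S_n$. With any further reflection it
generates a group containing $W(D_n)$, hence containing $s_{\alpha_1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:table}]
For a triple of the table, Proposition \ref{Prop:comp} gives
$W_{G,X}\supset W_\Sigma$. Lemma \ref{Lem:maxl} turns this into an
equality. This proves assertion 1.

Let $(\g,\h,V)$ be admissible and $X=G*_HV$. If there is no listed ideal,
then $\Sigma(X)=\varnothing$ by Proposition \ref{Prop:class}. So
$W_{G,X}=W$.

Suppose that there are listed ideals. We show that one of them contains the
others. An ideal from row 10 has full rank, so it equals $\h$. Otherwise
all listed ideals are simple. Assume that there are two. If $\g$ is
exceptional, their ranks add up to more than $\rank\g$, which is absurd. If
$\g$ is classical, then for each ideal the nontrivial part of the
tautological $\g$-module is multiplicity free. So the other ideal acts
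trivially on it. This part has more than half of the total dimension,
except in row 9 with $2k=n$, where it has exactly half. Hence
$\g=\sp_{2n}$, $\h=\sp_n\oplus\sp_n$ and $V$ is trivial. Then
$\dim G/H=n^2<\dim B$, contrary to admissibility.

Let $\h_1$ be the largest listed ideal, $X_1=G*_{H_1}V$ and
$\Sigma=\Sigma(X_1)$. In rows 10 and 13 we have $\h=\h_1$. In the other
rows $\h_1$ is the only listed ideal, so $\Sigma(X)\subset\Sigma$ by
Proposition \ref{Prop:class}. Since $X_1$ dominates $X$, Lemma
\ref{Lem:simple} gives the opposite inclusion, and all $\Sigma$-edges are
marked for $X$. By Proposition \ref{Prop:marked},
$W_{G,X}\supset W_\Sigma$. By Lemma \ref{Lem:maxl},
$W_{G,X}=W_\Sigma=W_{G,X_1}$.

Finally, let $\h'$ be an ideal that does not contain $\h_1$. Either $\h'$
has no listed ideal, or its largest one is in row 9 while $\h_1$ is in row
10. In both cases $W(\g,\h',V)\neq W(\g,\h,V)$.
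\end{proof}

\section{The algorithm}\label{S:alg}
\subsection{Computation of the Cartan space and the Weyl group}
The input is an algebraic subalgebra $\h\subset\g$ and a module $V$ over
the corresponding connected group. For a homogeneous space take $V=0$. By a
{\it generic} element of a vector space we mean one whose coordinates are
new indeterminates. All computations take place over the field of rational
functions in these indeterminates.

\begin{Alg}\label{Alg}\leavevmode
\begin{enumerate}
\item Put $\h_0=[\h,\h]+(\h\cap\h^\perp)$. Take generic $v\in V$,
$y_+\in\u$ and $y_-\in\u^-$, where $\u^-$ is opposite to $\u$. Put
$$g=e^{\ad y_+}e^{\ad y_-},\qquad\kk=g\h_v,\qquad\kk'=g(\h_v\cap\h_0).$$
\item Output $\a_{G,X}=\pr(\kk^\perp\cap\b)$.
\item Take a generic $\xi\in(\kk')^\perp\cap\b$ and put $\lambda=\pr\xi$.
Run through the positive roots $\gamma$ with $\gamma(\lambda)\neq0$, in
order of increasing height. For each of them apply
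$\exp(\ad\xi_\gamma/\gamma(\lambda))$ to both $\xi$ and $\kk'$. Here
$\xi_\gamma$ is the $\g^\gamma$-component of the current $\xi$.
\item Output, as $W_{G,X}$, the restrictions to $\a_{G,X}$ of all $w\in W$
with
$$\dim(\kk'\cap w\u)=\dim(\kk'\cap\u).$$
\end{enumerate}
\end{Alg}

\subsection{Proof of Theorem \ref{Thm:alg}}
By assertion 2 of Proposition \ref{Prop:knop} we may assume that $H$ is
connected. The trace form is nondegenerate on a maximal reductive
subalgebra of $\h$, and the unipotent radical is orthogonal to $\h$. So
$\h\cap\h^\perp$ is the unipotent radical, and $\h_0$ is the Lie algebra of
$H_0$. Kernels and ranks over a field of rational functions specialize
correctly at general values of the variables. So we may treat the generic
elements as general complex ones.

The algebras $\kk$ and $\kk'$ are the stabilizers of the points
$[\exp y_+\exp y_-,v]$ of $X$ and of $X_0=G*_{H_0}V$. The set $TUU^-$ is
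dense in $G$, and translation by $T$ does not change the output. So we may
regard these points as general. Step 2 is then (\ref{eq:cartan}).

The variety $X_0$ is quasiaffine, so Section \ref{S:formula} applies to it.
In step 3, $\xi=\mu(\zeta)$ for a general $\zeta\in C\subset T^*X_0$. Hence
$\xi\in\lambda+\p_u$, and $\p_u$ is the sum of the $\g^\gamma$ with
$\gamma>0$ and $\gamma(\lambda)\neq0$. The automorphism attached to
$\gamma$ kills $\xi_\gamma$, and otherwise changes only components of
greater height. So step 3 ends with $\xi=\lambda$, and it computes the
projection $P_u\times S\to S$ of (\ref{eq:PS}). After it, $\kk'$ is the
stabilizer of the base point of a general element of $S$.

By Theorem \ref{Thm:formula}, step 4 selects exactly the elements of
$\widetilde W_{G,X_0}$. By Corollary \ref{Cor:torus}, their restrictions to
$\a_{G,X}$ form $W_{G,X}$. \qed

\begin{thebibliography}{AVE}
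\bibitem[AVE]{AVE} E.M. Andreev, E.B. Vinberg, A.G. Elashvili,
{\it Orbits of greatest dimension in semisimple linear Lie groups},
Funct. Anal. Appl. 1 (1967), 257--261.
\bibitem[Av]{Av} R. Avdeev, {\it On computing the spherical roots for a
class of spherical subgroups}, arXiv:2604.07056.
\bibitem[Br]{Br} M. Brion, {\it Vers une g\'en\'eralisation des espaces
sym\'etriques}, J. Algebra 134 (1990), 115--143.
\bibitem[D]{D} E.B. Dynkin, {\it Semisimple subalgebras of semisimple Lie
algebras}, Amer. Math. Soc. Transl. (2) 6 (1957), 111--245.
\bibitem[E]{E} A.G. Elashvili, {\it Canonical form and stationary
subalgebras of points of general position for simple linear Lie groups},
Funct. Anal. Appl. 6 (1972), 44--53.
\bibitem[K1]{K1} F. Knop, {\it Weylgruppe und Momentabbildung}, Invent.
Math. 99 (1990), 1--23.
\bibitem[K2]{K2} F. Knop, {\it The asymptotic behavior of invariant
collective motion}, Invent. Math. 116 (1994), 309--328.
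\bibitem[K3]{K3} F. Knop, {\it On the set of orbits for a Borel subgroup},
Comment. Math. Helv. 70 (1995), 285--309.
\bibitem[KZ]{KZ} F. Knop, V.S. Zhgoon, {\it Complexity of actions over
perfect fields}, arXiv:2006.11659.
\bibitem[KS1]{KS1} J.J. Kuit, E. Sayag, {\it On the little Weyl group of a
real spherical space}, arXiv:2006.03516.
\bibitem[KS2]{KS2} J.J. Kuit, E. Sayag, {\it The most continuous part of
the Plancherel decomposition for a real spherical space},
arXiv:2202.02119.
\bibitem[L1]{L1} I.V. Losev, {\it Computation of Weyl groups of
$G$-varieties}, arXiv:math/0612559; Represent. Theory 14 (2010), 9--69.
\bibitem[L2]{L2} I.V. Losev, {\it On fibers of algebraic invariant moment
maps}, arXiv:math/0703296.
\bibitem[L3]{L3} I.V. Losev, {\it Combinatorial invariants of algebraic
Hamiltonian actions}, arXiv:math/0701823.
\bibitem[Lu]{Lu} D. Luna, {\it Slices \'etales}, M\'em. Soc. Math. France
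33 (1973), 81--105.
\bibitem[P]{P} D.I. Panyushev, {\it Complexity and rank of homogeneous
spaces}, Geom. Dedicata 34 (1990), 249--269.
\bibitem[PV]{PV} V.L. Popov, E.B. Vinberg, {\it Invariant theory}, in:
Algebraic Geometry IV, Encyclopaedia Math. Sci. 55, Springer, 1994.
\end{thebibliography}
\end{document}
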